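# A short proof of the averaging theorem for the stochastic Othmer–Aldridge model of glycolysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Kang proved that the slow species of a ten-species, sixteen-reaction Markov model of glycolysis converge to the solution of the Othmer–Aldridge differential equation. We give a short proof based on Dynkin's formula, Doob's inequality and Gronwall's lemma. One Lyapunov inequality and one lemma make the usual quasi-steady-state calculation rigorous at a fixed value of the scaling parameter $n$. The proof needs no moment assumptions on the initial data, and it gives an error bound of order $n^{-1/4}$.

## 1. The model and the results

### The Markov chain

Fix positive constants $\kappa_k$ and a time $T>0$. For each $n\ge1$, let $X_n$ be the continuous-time Markov chain of molecule counts in the network below. We use these coordinates:

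- $nx,\ ny,\ a,\ n^2w$ are the numbers of $A_1$ (F6P), $A_2$ (ADP), $A_3$ (AMP), $A_4$ (ATP);
- $e_1,e_*,e_2$ are the numbers of the enzymes $E_1,E_1^*,E_2$;
- $c_1,c_*,c_2$ are the numbers of the complexes $E_1A_1,\ E_1^*A_1,\ E_2A_2$.

In the scaling of [GK], the reactions and their rates are as follows.

| Labels | Reactions | Rates, in the order of the labels |
|---|---|---|
| $0$ | $\emptyset\to A_1$ | $n\kappa_0$ |
| $1,-1,2$ | $E_1+A_1\rightleftharpoons E_1A_1\to E_1+A_2$ | $n\kappa_1xe_1,\ \ n\kappa_{-1}c_1,\ \ n\kappa_2c_1$ |
| $3,-3,4$ | $E_1^*+A_1\rightleftharpoons E_1^*A_1\to E_1^*+A_2$ | $n\kappa_3xe_*,\ \ n\kappa_{-3}c_*,\ \ n\kappa_4c_*$ |
| $5,-5,6$ | $E_2+A_2\rightleftharpoons E_2A_2\to E_2+\text{product}$ | $n\kappa_5ye_2,\ \ n\kappa_{-5}c_2,\ \ n\kappa_6c_2$ |
| $7,-7$ | $E_1+A_3\rightleftharpoons E_1^*$ | $\sqrt n\,\kappa_7ae_1,\ \ \sqrt n\,\kappa_{-7}e_*$ |
| $7',-7'$ | $E_1A_1+A_3\rightleftharpoons E_1^*A_1$ | $\sqrt n\,\kappa_7ac_1,\ \ \sqrt n\,\kappa_{-7}c_*$ |
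| $8,-8$ | $2A_2\rightleftharpoons A_3+A_4$ | $n\kappa_8y(y-\frac1n),\ \ n\kappa_{-8}wa$ |

We call $\pm7,\pm7'$ the *activation reactions*. Put
$$u=e_1+c_1,\qquad v=e_*+c_*,\qquad J_1=u+v,\qquad J_2=e_2+c_2 .$$
The enzyme totals $J_1,J_2$ are conserved. The slow variable is $z=(x,y,w)$. Write $Z_n(t)=z(X_n(t))$, and let $\zeta_n$ be the initial value of $(x,y,w,J_1,J_2)$.

### The limit equation

Let
$$K_1=\frac{\kappa_{-7}\kappa_{-8}}{\kappa_7\kappa_8},\quad K_{M_1}=\frac{\kappa_{-1}+\kappa_2}{\kappa_1},\quad K^\star_{M_1}=\frac{\kappa_{-3}+\kappa_4}{\kappa_3},\quad K_{M_2}=\frac{\kappa_{-5}+\kappa_6}{\kappa_5},$$
$$f=\frac{J_1}{K_1w+y^2}\left[\frac{\kappa_2K_1wx}{K_{M_1}+x}+\frac{\kappa_4y^2x}{K^\star_{M_1}+x}\right],\qquad g=\frac{\kappa_6J_2y}{K_{M_2}+y}.$$
The limit equation is
$$\dot z=b(z),\qquad b=(\kappa_0-f,\ f-g,\ 0).\tag{1}$$

The field $b$ is smooth in $(x,y,w,J_1,J_2)$ when these are nonnegative and $w>0$. There $\dot x\ge0$ at $x=0$, $\dot y\ge0$ at $y=0$, and $\dot x+\dot y\le\kappa_0$. So each such initial datum $\zeta=(x,y,w,J_1,J_2)$ gives a unique global nonnegative solution $\Phi_t(\zeta)$ of (1). It depends continuously on $\zeta$, uniformly for $t\le T$.

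### Results

**Theorem 1.** *Suppose that $\zeta_n\to\zeta$ in probability, where $\zeta$ is a random vector whose $w$-coordinate is almost surely positive. Suppose also that the initial values of $a/\sqrt n$ form a tight sequence. Then*
$$\sup_{t\le T}|Z_n(t)-\Phi_t(\zeta)|\to0\quad\text{in probability.}$$
*In particular, $Z_n\Rightarrow\Phi(\zeta)$ in $D([0,T],[0,\infty)^3)$.*

We deduce this from a quantitative statement. For $R\ge1$, let $B_{n,R}$ be the set of states with
$$x,\,y,\,J_1,\,J_2\le R,\qquad 1/R\le w\le R,\qquad a\le R\sqrt n .$$

**Theorem 2.** *There is a constant $C=C(R,T,\kappa)$ such that, for every $n\ge(2R)^4$ and every initial state in $B_{n,R}$,*
$$\mathbb E\sup_{t\le T}|Z_n(t)-\Phi_t(\zeta_n)|\le Cn^{-1/4}.$$

### Previous work

Othmer and Aldridge [OA] derived the reduced equation heuristically. The main theorem of Ganguly and Kang [GK, Section 3] states that $Z_n\Rightarrow\Phi(\zeta)$, with uniform convergence in probability if $\zeta$ is deterministic. Their hypotheses are:

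- (a) all scaled initial coordinates, including $a$, are bounded in $L^1$;
- (b) the enzyme totals are bounded in $L^2$;
- (c) $\zeta_n\to\zeta$ in probability, the $w$-coordinate of $\zeta$ exceeds a constant $\delta_0>0$, and the initial values of $a^p/n$ are tight for some $p>2$.

Condition (c) alone implies our hypotheses, so Theorem 1 contains their theorem.

To my knowledge theirs is the only earlier proof. It follows the occupation-measure method of Kurtz [K], in five stages:

1. moment and tightness estimates for the reaction counts;
2. an induction on powers of the AMP count;
3. relative compactness of the occupation measures of the fast species;
4. convergence of integrals of unbounded functions against these measures;
5. identification of the limit from moments of the non-unique invariant laws of the fast generator.

Among general results, the three-scale theorem of [KKP] takes a moment bound and an approximate solution of a Poisson equation as hypotheses. The reaction-network results of [EP] assume a first-order fast subsystem, which excludes $E_1+A_3\to E_1^*$.

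### What is new

The main contribution is the proof. It uses no compactness on path space, occupation measures, invariant laws or Skorokhod representation, and it invokes no averaging theorem. It rests on two observations.

- The *total* amount of AMP, free plus bound, is unchanged by the activation reactions. It gives pathwise bounds on the slow species, and its square is a Lyapunov function (Lemma 3).
- The balance equations hold at finite $n$ in a sense that is preserved under multiplication by Lipschitz functions of the slow variable (Lemma 4). They can therefore be solved like ordinary linear equations.

The error bound, the weaker hypotheses and convergence in probability to a random limit are by-products.

The general tools are classical. For fluid limits by Doob's inequality and Gronwall's lemma, see [DN]. Lemma 4 is a form of the corrector, or perturbed test function, method used in [LN, KKP, EP]. Counting free and bound substrate together is the idea of the total quasi-steady-state approximation [BBS]. The algebra in Step 4 is essentially that done in [GK] for the moments of the limiting invariant laws. In particular, our test function $mu$ is a variant of their $au$.

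## 2. Proof of Theorem 2

Fix $n\ge(2R)^4$ and an initial state in $B_{n,R}$, and put $\varepsilon=n^{-1/4}$. Constants $C$, and those implied by $O(\cdot)$, do not depend on $n$ or on the initial state. Inside time integrals, functions of the state are evaluated along $X=X_n$.

Let $q_k$ be the rate of reaction $k$, and let $\Delta_k\varphi$ be the change it causes in a function $\varphi$ of the state. Set
$$L\varphi=\sum_kq_k\,\Delta_k\varphi,\qquad \Gamma\varphi=\sum_kq_k\,(\Delta_k\varphi)^2 .$$

### Step 1. Count free and bound molecules together

Let $m=a+v$ be the total amount of AMP. It changes only in reactions $\pm8$, by $\pm1$. Define $\tilde z=(\tilde x,\tilde y,\tilde w)$ by
$$\tilde x=x+\frac{c_1+c_*}{n},\qquad \tilde y=y+\frac{c_2+2m}{n},\qquad \tilde w=w-\frac m{n^2}.$$
No reversible reaction changes $\tilde z$. Reaction $0$ adds $1/n$ to $\tilde x$, reactions $2$ and $4$ move $1/n$ from $\tilde x$ to $\tilde y$, and reaction $6$ removes $1/n$ from $\tilde y$. Thus $\tilde w$ is conserved, and
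$$L\tilde z=(\kappa_0-\kappa_2c_1-\kappa_4c_*,\ \ \kappa_2c_1+\kappa_4c_*-\kappa_6c_2,\ \ 0).\tag{2}$$

Initially $m\le2R\sqrt n\le n^{3/4}$ and $\tilde x+\tilde y\le8R$. Reaction $0$ is driven by a Poisson process of rate $n\kappa_0$. If $N$ is its value at time $T$, then
$$\tilde x+\tilde y\le8R+N/n\quad\text{on }[0,T].\tag{3}$$
Given $N$, this confines the chain to finitely many states, so it does not explode.

Put $S=8R+\kappa_0T+1$. Let $G$ be the finite set of states that are reachable from the initial state and satisfy
$$\tilde x+\tilde y\le S,\qquad m\le n^{3/4}.$$
Let $G^+$ consist of $G$ and the states reachable from $G$ in one jump. On $G^+$ we have $m\le2n^{3/4}$, so $w$ is within $2n^{-5/4}\le1/(2R)$ of its initial value. Hence on $G^+$,
$$z\in Q:=[0,S+1]^2\times[\tfrac1{2R},2R],\qquad m/n=O(\varepsilon),\qquad z-\tilde z=O(\varepsilon).\tag{4}$$
The solution $\Phi_t(\zeta_n)$ also stays in $Q$ for $t\le T$.

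Put $V=1+m^2$. All enzyme counts are at most $R$, and $a\le m$. So on $G$ the total jump rate is $O(nV)$, and the activation reactions have total rate $O(\sqrt n(1+m))$.

Let $\sigma$ be the exit time from $G$, and let $\tau=\sigma\wedge T$. For a process $U$ write $\|U\|=\mathbb E\sup_{t\le\tau}|U(t)|$. The stopped chain has finitely many states. By Dynkin's formula, for every $\varphi$,
$$M^\varphi(t)=\varphi(X(t\wedge\tau))-\varphi(X(0))-\int_0^{t\wedge\tau}L\varphi\,ds\tag{5}$$
is a martingale, and $\mathbb E[M^\varphi(T)^2]=\mathbb E\int_0^\tau\Gamma\varphi\,ds$. Doob's $L^2$ inequality gives
$$\|M^\varphi\|\le2\Big(\mathbb E\int_0^\tau\Gamma\varphi\,ds\Big)^{1/2}.\tag{6}$$

### Step 2. A Lyapunov inequality

**Lemma 3.** *We have $\mathbb E\int_0^\tau V\,ds\le C$ and $\mathbb P(\sigma\le T)\le C\varepsilon^2$.*

*Proof.* On $G$ we have $a=m+O(1)$ and $z\in Q$. With $\gamma=\kappa_{-8}/(2R)$, it follows that
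$$\frac1nL(m^2)=(2m+1)\kappa_8y(y-\tfrac1n)-(2m-1)\kappa_{-8}wa\le-2\gamma m^2+O(1+m)\le C-\gamma V.$$
Taking expectations in (5) gives
$$\mathbb E\big[m(X(\tau))^2\big]+\gamma n\,\mathbb E\int_0^\tau V\,ds\le4R^2n+CTn .$$
This proves the first claim.

If $\sigma\le T$, then either $m(X(\tau))>n^{3/4}$ or, by (3), $N>n\kappa_0T+n$. The first event has probability $O(n^{-1/2})$, by the last display and Markov's inequality. The second has probability at most $\kappa_0T/n$, by Chebyshev's inequality. ∎

### Step 3. Small functions have negligible drift

Let $h,h'$ be functions of the state, possibly depending on $n$. Write $h\approx h'$ if, for every fixed Lipschitz function $\psi:Q\to\mathbb R$,
$$\Big\|\int_0^{\cdot}\psi(z)\,(h-h')\,ds\Big\|=O(\varepsilon),$$
where the constant may depend on $\psi$.

This is an equivalence relation. Such relations may be added. They may also be multiplied by any fixed Lipschitz function of $z\in Q$, because products of Lipschitz functions on $Q$ are Lipschitz. By Lemma 3, every function that is $O(\varepsilon V)$ on $G$ is $\approx0$.

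**Lemma 4.** *If $\varphi=O(\varepsilon)$ on $G^+$ and $\Gamma\varphi=O(\varepsilon^2V)$ on $G$, then $L\varphi\approx0$.*

*Proof.* A jump from $G$ changes $\psi=\psi(z)$ by $O(1/n)$. Therefore
$$\Delta_k(\psi\varphi)=\psi\,\Delta_k\varphi+(\varphi+\Delta_k\varphi)\,\Delta_k\psi=\psi\,\Delta_k\varphi+O(\varepsilon/n).$$
Since the total jump rate is $O(nV)$, on $G$ we get
$$L(\psi\varphi)=\psi\,L\varphi+O(\varepsilon V),\qquad\Gamma(\psi\varphi)=O(\varepsilon^2V).$$
Apply (5) and (6) to $\psi\varphi$, and use Lemma 3:
$$\Big\|\int_0^\cdot\psi\,L\varphi\,ds\Big\|\le2\max_{G^+}|\psi\varphi|+\|M^{\psi\varphi}\|+C\varepsilon\,\mathbb E\int_0^\tau V\,ds=O(\varepsilon).\qquad∎$$

### Step 4. The quasi-steady-state calculation

We apply Lemma 4 to the five functions
$$c_1/n,\qquad c_*/n,\qquad c_2/n,\qquad v/\sqrt n,\qquad mu/n.$$
All are $O(\varepsilon)$ on $G^+$, the last one by (4).

To bound $\Gamma$, split the reactions into two groups. A non-activation reaction changes each of the five functions by $O(1/n)$, so these reactions contribute $O(V/n)$. An activation reaction changes each of the first four by at most $n^{-1/2}$, and the last by $m/n$ in absolute value. The activation reactions therefore contribute, respectively,
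$$O\big(n^{-1/2}(1+m)\big)\qquad\text{and}\qquad O\big(n^{-1/2}(1+m)\,m\cdot\tfrac mn\big).$$
All these contributions are $O(\varepsilon^2V)$, so Lemma 4 applies.

The drifts can be read from the table of reactions. On $G$,
$$\begin{aligned}
L(c_1/n)&=\kappa_1\big[xu-(K_{M_1}+x)c_1\big]+O(\varepsilon V),\\
L(c_*/n)&=\kappa_3\big[xv-(K^\star_{M_1}+x)c_*\big]+O(\varepsilon V),\\
L(c_2/n)&=\kappa_5\big[yJ_2-(K_{M_2}+y)c_2\big],\\
L(v/\sqrt n)&=\kappa_7au-\kappa_{-7}v,\\
L(mu/n)&=\kappa_8y^2u-\kappa_{-8}wau+O(\varepsilon V).
\end{aligned}$$
The errors in the first two lines come from reactions $\pm7'$. For the last line, no reaction changes both $m$ and $u$, so $L(mu)=u\,Lm+m\,Lu$. Here $Lm/n=\kappa_8y^2-\kappa_{-8}wa+O(1/n)$ and $m\,Lu/n=O(n^{-1/2}V)$.

All five right-hand sides are $\approx0$. The first three give
$$c_1\approx\frac{xu}{K_{M_1}+x},\qquad c_*\approx\frac{xv}{K^\star_{M_1}+x},\qquad c_2\approx\frac{yJ_2}{K_{M_2}+y}.$$
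Eliminating $au$ between the last two gives $y^2u\approx K_1wv$. Since $u+v=J_1$,
$$u\approx\frac{J_1K_1w}{K_1w+y^2},\qquad v\approx\frac{J_1y^2}{K_1w+y^2}.$$
Each denominator is bounded away from zero on $Q$, so we have only multiplied by Lipschitz functions of $z$. Substituting, we find $\kappa_2c_1+\kappa_4c_*\approx f$ and $\kappa_6c_2\approx g$. By (2), coordinate by coordinate,
$$L\tilde z\approx b(z).\tag{7}$$

### Step 5. Gronwall's lemma

Define $\rho$ by
$$Z_n(t)=Z_n(0)+\int_0^tb(Z_n(s))\,ds+\rho(t).$$
The jumps of $\tilde z$ are $O(1/n)$, so (6) and Lemma 3 give $\|M^{\tilde z}\|=O(n^{-1/2})$. By (5), (4), and (7) with $\psi=1$,
$$\|\rho\|\le2\max_{G^+}|z-\tilde z|+\|M^{\tilde z}\|+\Big\|\int_0^\cdot\big(L\tilde z-b(z)\big)\,ds\Big\|=O(\varepsilon).$$
The field $b$ is Lipschitz on $Q$, uniformly in $J_1,J_2\le R$. Both $Z_n$ and $\Phi(\zeta_n)$ stay in $Q$ up to time $\tau$. Gronwall's lemma, applied pathwise, yields
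$$\|Z_n-\Phi(\zeta_n)\|\le C\|\rho\|=O(\varepsilon).$$

It remains to remove the stopping. By (3) and the conservation of $\tilde w$, the variable $D=\sup_{t\le T}|Z_n(t)-\Phi_t(\zeta_n)|$ is at most $C(1+N/n)$. Hence $\mathbb E D^2\le C$. By Cauchy–Schwarz and Lemma 3,
$$\mathbb ED\le\|Z_n-\Phi(\zeta_n)\|+(\mathbb ED^2)^{1/2}\,\mathbb P(\sigma\le T)^{1/2}=O(\varepsilon).$$
This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Set $\Phi=0$ for initial data with $w=0$. Condition on $X_n(0)$ and apply Theorem 2 and Markov's inequality. For $\delta>0$ and $n\ge(2R)^4$,
$$\mathbb P\Big(\sup_{t\le T}|Z_n(t)-\Phi_t(\zeta_n)|>\delta\Big)\le\mathbb P\big(X_n(0)\notin B_{n,R}\big)+\frac{C(R,T,\kappa)}{\delta\,n^{1/4}}.$$
The hypotheses give $\lim_{R\to\infty}\limsup_n\mathbb P(X_n(0)\notin B_{n,R})=0$, so the left side tends to $0$. Finally, $\sup_{t\le T}|\Phi_t(\zeta_n)-\Phi_t(\zeta)|\to0$ in probability, because $\Phi$ is continuous at every initial datum with $w>0$. ∎

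## 4. Consistency of the least-squares estimator

Ganguly and Kang apply their averaging theorem to parameter estimation [GK, Section 4]. For completeness we recover their consistency theorem. The argument, like theirs, is the standard one for least-squares estimators.

The field $b$ depends on the rate constants and enzyme totals only through
$$\theta=(\kappa_0,\ K_1,\ K_{M_1},\ K^\star_{M_1},\ K_{M_2},\ \kappa_2J_1,\ \kappa_4J_1,\ \kappa_6J_2).$$
Write it as $b_\theta$. Let $Y(z_0,\theta)$ be the first two coordinates of the solution of $\dot z=b_\theta(z)$ started at $z_0$, and let $Y_n$ be the first two coordinates of $Z_n$. Let $|\cdot|_2$ be the norm of $L^2([0,T];\mathbb R^2)$.

**Corollary 5.** *Assume the hypotheses of Theorem 1, with $\zeta=(Z_0,J_1,J_2)$, with $J_1,J_2$ deterministic, and with $w>0$ initially for every $n$. Let the true parameter $\theta^*$ lie in a compact set $\Theta\subset(0,\infty)^8$. Suppose that, almost surely, $\theta^*$ is the only $\theta\in\Theta$ for which $b_\theta=b_{\theta^*}$ on the orbit $\{\Phi_t(\zeta):t\le T\}$. Then any measurable minimizer $\hat\theta_n$ over $\Theta$ of*
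$$\ell_n(\theta)=|Y_n-Y(Z_n(0),\theta)|_2$$
*converges to $\theta^*$ in probability.*

*Proof.* Put $\ell(\theta)=|Y(Z_0,\theta^*)-Y(Z_0,\theta)|_2$. Theorem 1, the joint continuity of $Y$ and the compactness of $\Theta$ show that $\eta_n=\sup_\Theta|\ell_n-\ell|\to0$ in probability. Moreover,
$$\ell(\hat\theta_n)\le\ell_n(\hat\theta_n)+\eta_n\le\ell_n(\theta^*)+\eta_n\le2\eta_n .$$
If $\ell(\theta)=0$, the two solutions coincide, so $b_\theta=b_{\theta^*}$ on the orbit. Thus, almost surely, the continuous function $\ell$ vanishes only at $\theta^*$. By compactness, $\mu=\inf\{\ell(\theta):\theta\in\Theta,\ |\theta-\theta^*|\ge\delta\}$ is almost surely positive for each $\delta>0$. Hence
$$\mathbb P(|\hat\theta_n-\theta^*|\ge\delta)\le\mathbb P(2\eta_n\ge\mu)\to0.\qquad∎$$
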